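\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\dd}{\mathrm d}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On critical points of plane polynomials on two levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a complex polynomial of degree $d$ in two variables. Chmutov
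proved that two level curves of $f$ carry asymptotically at most
$\frac78d^2$ critical points, and conjectured that the correct constant
is $\frac56$. We lower the constant to $(15+\sqrt{33})/24=0.8643\ldots$
by applying Miyaoka's inequality to an explicit sheaf of logarithmic
forms. As a consequence, a surface $f(x,y)+g(z)=0$ of degree $d$ has
fewer than $0.4322\,d^3$ nodes in $\CC^3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\CC[x,y]$ have degree $d\ge2$, let $c_1\ne c_2$ be complex
numbers, and let $n_i$ be the number of isolated critical points of $f$
on the curve $f=c_i$. Chmutov \cite{Ch84,Ch95} proved that
$n_1+n_2\le(\frac78+o(1))d^2$, and conjectured in \cite{Ch95} that the
maximum of $n_1+n_2$ is asymptotic to $\frac56d^2$ (see also
\cite[\S2]{BLS}). Put
\[
\kappa=\frac{15+\sqrt{33}}{24}=0.86435\ldots.
\]
We prove the following.

\begin{enumerate}
\item For every $f$ one has $n_1+n_2\le\kappa\,d(d-1)$
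(Theorem \ref{main}).
\item Suppose that $d\to\infty$ and $n_i/d^2\to\nu_i$, with
$\nu_1+\nu_2\ge\frac56$. Then (Theorem \ref{harmonic})
\[
\frac1{\nu_1}+\frac1{\nu_2}+\frac1{1-\nu_1-\nu_2}\le12.
\]
\item If $f$ defines a simple arrangement of $d$ complex lines, then a
nonzero level of $f$ carries at most
$\bigl(\frac{5+\sqrt5}{20}+o(1)\bigr)d^2$ isolated critical points
(Corollary \ref{lines}).
\item A surface $f(x,y)+g(z)=0$ of degree $d$ has at most
$\frac\kappa2d^2(d-1)$ isolated singular points in $\CC^3$
(Corollary \ref{surfaces}).
\end{enumerate}

The critical points may be degenerate, $f$ may also have curves of
critical points, and its behavior at infinity is arbitrary. Chmutov's
bound gives the constants $\frac78$, $\frac38$ and $\frac7{16}$ in (1),
(3) and (4), and we know of no better ones in the literature. We do not
reach $\frac56$, so the conjecture itself remains open.

The problem comes from the search for surfaces with many nodes. The
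folding polynomial of the root system $A_2$ has three critical values,
which carry the fractions $\frac12,\frac13,\frac16$ of its critical
points as $d\to\infty$. Chmutov \cite{Ch92} used it to construct surfaces
with about $\frac5{12}d^3$ nodes, while Miyaoka's upper bound \cite{Mi84}
for all surfaces is about $\frac49d^3$. Breske, Labs and van Straten
\cite{BLS} proved Chmutov's conjecture for real simple line arrangements
by counting cells.

The bound $\frac78$ rests on the spectrum of a singularity. Our method
belongs instead with (i) the canonical class inequalities of Vojta
\cite{Vo} and Tan \cite{Tan} for fibered surfaces, (ii) Hirzebruch's
bounds for singular plane curves \cite{Hi}, and (iii) the inequalities
with variable rational weights of Langer \cite{La} and Miyaoka
\cite{Mi08}. As in (iii), we give weights to the two level curves. In
addition, we require the forms $\dd x$ and $\dd y$, but not $\dd f$, to be
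multiplied by functions that vanish to an order proportional to $d$ over
the base points of the pencil $f=\mathrm{const}$. This acts like a large
negative weight on the exceptional curves. Such a weight is not allowed in
an inequality for pairs, but Miyaoka's inequality for subsheaves
\cite[Remark 4.18]{Mi84} still applies.

The paper is arranged as follows. Section \ref{s:cover} sets up a covering
of $\PP^2$ on which all the weights become integral. In section
\ref{s:sheaf} we define a rank two sheaf of logarithmic forms and estimate
its Chern numbers, and in section \ref{s:morse} we enlarge it over the
Morse points. Section \ref{s:bound} contains the two main theorems, and
section \ref{s:applications} the applications.

\section{A covering of the plane}\label{s:cover}

This section introduces the surface on which we work and the intersection
numbers we need. Until the end of section \ref{s:morse} we fix rational
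numbers $\theta_1,\theta_2\in(0,\frac12]$ with $\theta_1+\theta_2<1$, and
we put
\begin{equation}\label{eq:lambda}
\lambda=\frac{1-\theta_1-\theta_2}2,\qquad t=\lambda d.
\end{equation}
Let $q$ be a common denominator of $\theta_1,\theta_2,\lambda$.

Let $\Sigma_i$ be the set of isolated critical points of $f$ on the level
$c_i$, and let $\Sigma=\Sigma_1\cup\Sigma_2$. For $p\in\Sigma$ let $\fm_p$
be the ideal of $p$. If $p$ is degenerate, choose affine coordinates
$\xi,\eta$ centered at $p$ in which the quadratic part of $f$ is a
multiple of $\eta^2$, and let $\fa_p$ be the $\fm_p$-primary ideal
$(\xi^3,\eta^2)$. Let $L\subset\PP^2$ be the line at infinity.

\begin{lemma}\label{cover}
There are a smooth projective surface $Y$, a surjective morphism
$\pi\colon Y\to\PP^2$, and a simple normal crossing divisor $D$ on $Y$
with the following properties.
\begin{enumerate}
\item The function $f$ defines a morphism $Y\to\PP^1$. Its fibers
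$C_1,C_2,C_\infty$ over $c_1,c_2,\infty$ and the divisor $H=\pi^*L$ are
supported on $D$, and their coefficients are divisible by $q$.
\item If a holomorphic function on an open subset of $\CC^2$ has zeros
only on the levels $c_1,c_2$, then the divisor of its pullback to $Y$ has
coefficients divisible by $q$.
\item The ideals $\fm_p\cO_Y$ and $\fa_p\cO_Y$ are invertible.
\end{enumerate}
These properties persist when $Y$ is blown up and $D$ is replaced by its
reduced total transform.
\end{lemma}

\begin{proof}
Blow up $\PP^2$ until $f$ is a morphism, the ideals in (3) are invertible,
and the total transform of $L$ and the two level curves has simple normal
crossings. By Kawamata's covering lemma \cite[Proposition 4.1.12]{Laz},
there is a smooth finite cover on which each component of this total
transform pulls back to $q$ times a smooth divisor, with simple normal
crossings preserved. This cover has all the stated properties.
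\end{proof}

\emph{All intersection numbers and Chern numbers on $Y$ are divided by
$\deg\pi$.} Let $C$ be the numerical class of a fiber of $f$. The classes
$H$ and $C$ are nef, and
\[
H^2=1,\qquad H\cdot C=d,\qquad C^2=0.
\]
The poles of $f$ are bounded by $dH$, so the divisor
\[
B=dH-C_\infty
\]
is effective. Hence
\[
T=(1+\lambda)B+(1-\theta_1)C_1+(1-\theta_2)C_2
\]
is an effective integral divisor.

The derivatives $f_x,f_y$ are sections of $\cO_Y((d-1)H)$. Let $\cJ$ be
the ideal of their common zero scheme, and let $\cI=\cJ+\cO_Y(-T)$. After
further blowups we may assume that
\[
\cJ=\cO_Y(-Z^+),\qquad \cI=\cO_Y(-Z)
\]
for divisors $0\le Z\le Z^+$. For $p\in\Sigma$ let $Z_p$ be the part of
$Z$ that lies over $p$, and define $E_p$ by $\fm_p\cO_Y=\cO_Y(-E_p)$. Then
$E_p^2=-1$. Since $p$ is an isolated critical point, the only components
of $Z^+$ that meet $\pi^{-1}(p)$ are contained in it. In particular, $Z_p$
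is disjoint from $Z-Z_p$.

Call an effective $\QQ$-divisor supported on $\pi^{-1}(p)$ \emph{antinef}
if it has nonpositive intersection with every curve in $\pi^{-1}(p)$. For
example, $E_p$ is antinef, because $\cO_Y(-E_p)$ is generated by sections
near $\pi^{-1}(p)$. If $G\ge G'$ are both antinef, then intersecting each
of them with $G-G'$ gives
\begin{equation}\label{eq:antinef}
G^2\le G\cdot G'\le G'^2.
\end{equation}

\begin{lemma}\label{polar}
The divisor $M=(d-1)H-Z^+$ is nef, and
\[
M\cdot H\le d-1,\qquad Z\cdot H\le d-1,\qquad 2n_i\le M\cdot C\le d(d-1).
\]
\end{lemma}

\begin{proof}
The sections $f_x,f_y$ generate $\cO_Y(M)$, so $M$ is nef. The three upper
bounds follow by intersecting $M+Z^+=(d-1)H$ with $H$ and with $C$.

Let $p\in\Sigma_i$. Near $\pi^{-1}(p)$ the divisor $Z^+$ is supported on
$\pi^{-1}(p)$, and $Z^+\ge E_p$. Since $E_p$ is antinef,
$M\cdot E_p=-Z^+\cdot E_p\ge-E_p^2=1$. Also $f-c_i\in\fm_p^2$, so
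$C_i\ge2\sum_{p\in\Sigma_i}E_p$. As $M$ is nef, $M\cdot C\ge2n_i$.
\end{proof}

\begin{lemma}\label{local}
Let $p\in\Sigma$. If $p$ is a Morse point, then $Z_p=E_p$. If $p$ is
degenerate, then $Z_p^2\le-\frac32$.
\end{lemma}

\begin{proof}
Let $p\in\Sigma_i$. Near $\pi^{-1}(p)$ we have
$T=(1-\theta_i)C_i\ge\frac12C_i\ge E_p$. At a Morse point $Z^+=E_p$ there,
which proves the first statement.

Let $p$ be degenerate, and write $\fa_p\cO_Y=\cO_Y(-G)$. The divisor $G$
is antinef, and $G^2=-6$ because $\fa_p$ has multiplicity $6$. Let $v$ be
the order of vanishing along a curve over $p$, and let
$w=\min(3v(\xi),2v(\eta))$ be the coefficient of that curve in $G$. Since
$f-c_i\in(\eta^2)+\fm_p^3$ and $f_x,f_y\in(\eta)+\fm_p^2$, we have
\[
v(f-c_i)\ge w,\qquad v(f_x)\ge w/2,\qquad v(f_y)\ge w/2.
\]
Thus $Z_p\ge\frac12G$. Moreover $Z_p$ is antinef: near $\pi^{-1}(p)$ the
sheaf $\cO_Y(-Z_p)$ is a quotient of $\cO_Y^2\oplus\cO_Y(-T)$, and $T$ has
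degree zero on every curve over $p$. By \eqref{eq:antinef},
$Z_p^2\le\frac14G^2=-\frac32$.
\end{proof}

\section{A sheaf of logarithmic forms}\label{s:sheaf}

Here we build a subsheaf of $\Omega^1_Y(\log D)$ from $\dd x$, $\dd y$ and
$\dd f$. Consider the integral divisors
\begin{gather*}
A=-H-\lambda B,\qquad R=-dH-\lambda B,\\
N=(1-\theta_1)C_1+(1-\theta_2)C_2-C_\infty.
\end{gather*}
They satisfy
\begin{equation}\label{eq:differences}
A-R=(d-1)H,\qquad N-R=T.
\end{equation}
We regard the associated line bundles as sheaves of rational functions.

\begin{definition}
Let $\cW=\cO_Y(A)\oplus\cO_Y(A)\oplus\cO_Y(N)$. We denote by $\cF_0$ the
image of $\cW$ in the sheaf of rational $1$-forms under the map
\[
(a,b,c)\longmapsto a\,\dd x+b\,\dd y+c\,\dd f.
\]
\end{definition}

\begin{lemma}\label{presentation}
The sheaf $\cF_0$ is a locally free subsheaf of $\Omega^1_Y(\log D)$ of
rank two, and there is an exact sequence
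\[
0\to\cO_Y(R+Z)\to\cW\to\cF_0\to0.
\]
\end{lemma}

\begin{proof}
Let $h$ be a local equation of $H$. The function $hx$ is regular, so
$h\,\dd x=\dd(hx)-hx\cdot\dd h/h$ is logarithmic along $D$. The same holds
for $h\,\dd y$, and $A\le-H$. Next,
$\cO_Y(C_1+C_2-C_\infty)\,\dd f$ is the pullback of the sheaf of forms on
$\PP^1$ with logarithmic poles at $c_1,c_2,\infty$, and
$N\le C_1+C_2-C_\infty$. Hence $\cF_0\subset\Omega^1_Y(\log D)$.

The kernel of $\cW\to\cF_0$ consists of the triples $g\cdot(f_x,f_y,-1)$
that lie in $\cW$. By \eqref{eq:differences}, the rule
$g\mapsto g\cdot(f_x,f_y,-1)$ defines a map $\cO_Y(R)\to\cW$ whose zero
scheme has ideal $\cJ+\cO_Y(-T)=\cO_Y(-Z)$. It therefore extends to a
nowhere vanishing map $\cO_Y(R+Z)\to\cW$. The image of this map is the
kernel, and the quotient is locally free.
\end{proof}

For a vector bundle $\mathcal E$ of rank two we write
$\delta(\mathcal E)=3c_2(\mathcal E)-c_1(\mathcal E)^2$.

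\begin{proposition}\label{chern}
We have
\begin{gather}
c_1(\cF_0)\equiv M+3\lambda C-(t+1)H+(Z^+-Z),\label{eq:c1}\\
\delta(\cF_0)\le3(d-1)^2-(d-2-t)^2+2\sum_{p\in\Sigma}Z_p^2.
\label{eq:delta0}
\end{gather}
\end{proposition}

\begin{proof}
Put $Q=\lambda C$, $a=t+1$ and $b=d+t$. Then $Q^2=0$, $H\cdot Q=t$ and
$\lambda B\equiv tH-Q$. By \eqref{eq:lambda},
\[
A\equiv Q-aH,\qquad R\equiv Q-bH,\qquad N\equiv2Q.
\]
Let $w_1,w_2$ be the Chern classes of $\cW$. We have $w_1\equiv4Q-2aH$, so
\[
c_1(\cF_0)=w_1-R-Z\equiv3Q+(d-2-t)H-Z,
\]
which is \eqref{eq:c1}. Lemma \ref{presentation} also gives
$c_2(\cF_0)=w_2-(R+Z)\cdot c_1(\cF_0)$, and therefore
\[
\delta(\cF_0)=3w_2-w_1^2-w_1\cdot R+2R^2+(4R-w_1)\cdot Z+2Z^2.
\]
The terms are
\begin{alignat*}{2}
w_2&=a^2-6at,&\qquad w_1^2&=4a^2-16at,\\
w_1\cdot R&=2ab-2at-4bt,&\qquad R^2&=b^2-2bt,
\end{alignat*}
and $4R-w_1\equiv-(4d+2t-2)H$. Hence
\[
\delta(\cF_0)=2b^2-2ab-a^2-(4d+2t-2)\,H\cdot Z+2Z^2.
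\]
Here $2b^2-2ab-a^2=3(b-a)^2-(b-2a)^2=3(d-1)^2-(d-2-t)^2$.

Finally, write $Z=Z'+\sum_{p\in\Sigma}Z_p$. The summands have disjoint
supports. Put $k=H\cdot Z=H\cdot Z'$. Then $Z'^2\le k^2$ by the Hodge
index theorem, and $0\le k\le d-1$ by Lemma \ref{polar}. So
$2Z'^2-(4d+2t-2)k\le0$, which proves \eqref{eq:delta0}.
\end{proof}

\begin{remark}
The divisor $Z'$ contains the contributions of the curves of critical
points and of any degeneracy of $f$ at infinity. We can discard it because
the value of $\lambda$ in \eqref{eq:lambda} makes $4R-w_1$ a multiple of
$H$.
\end{remark}

\section{Modification at the Morse points}\label{s:morse}

We now enlarge $\cF_0$ over the Morse points in $\Sigma$, which lowers
$\delta$ further. The local model is the usual orbifold cotangent sheaf of
a node, as in \cite{La,Mi08}.

Let $p\in\Sigma_i$ be a Morse point, and write $\theta=\theta_i$. Choose a
small neighborhood $U$ of $p$ that misses the other level and has
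holomorphic coordinates $\xi,\eta$ with $f-c_i=\xi\eta$. By Lemma
\ref{cover}(2), near any point of $\pi^{-1}(U)$ the powers $\xi^\theta$
and $\eta^\theta$ are holomorphic functions, defined up to $q$-th roots of
unity. Put
\[
\omega_1=\xi^\theta\,\frac{\dd\xi}{\xi},\qquad
\omega_2=\eta^\theta\,\frac{\dd\eta}{\eta},\qquad
\omega=(\xi\eta)^{\theta-1}\,\dd f.
\]
The forms $\omega_1,\omega_2$ are logarithmic along $D$. On $\pi^{-1}(U)$
the sheaf $\cF_0$ is generated by
\begin{equation}\label{eq:generators}
\dd\xi=\xi^{1-\theta}\omega_1,\qquad
\dd\eta=\eta^{1-\theta}\omega_2,\qquad
\omega=\eta^\theta\omega_1+\xi^\theta\omega_2.
\end{equation}
Away from $\pi^{-1}(p)$ one of $\xi,\eta$ is a unit, so there $\cF_0$ is
also generated by $\omega_1,\omega_2$.

\begin{definition}
Let $\cF\subset\Omega^1_Y(\log D)$ be the sheaf that equals
$\cO_Y\omega_1\oplus\cO_Y\omega_2$ near $\pi^{-1}(p)$ for every Morse
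point $p\in\Sigma$, and equals $\cF_0$ elsewhere.
\end{definition}

The sheaf $\cF$ is locally free of rank two, contains $\cF_0$, and is
algebraic by GAGA.

\begin{proposition}\label{modified}
We have
\[
\delta(\cF)\le3(d-1)^2-(d-2-t)^2-3n_1(1-\theta_1^2)-3n_2(1-\theta_2^2).
\]
\end{proposition}

\begin{proof}
Sums over $p$ in this proof run over the Morse points in $\Sigma$, and
$\theta_p=\theta_i$ for $p\in\Sigma_i$.

We begin with $c_1$. The $q$-th power of $\omega_1\wedge\omega_2$
trivializes $(\det\cF)^{\otimes q}$ on $\pi^{-1}(U)$, so
$c_1(\cF)\cdot E_p=0$. The $2\times2$ minors in \eqref{eq:generators}
generate the ideal $(\xi,\eta,(\xi\eta)^{1-\theta})$, which is
$\cO_Y(-E_p)$ by Lemma \ref{local}. Hence
\begin{equation}\label{eq:c1change}
c_1(\cF_0)=c_1(\cF)-\sum_pE_p,\qquad
c_1(\cF)^2=c_1(\cF_0)^2+\sum_p1.
\end{equation}

To compare second Chern classes, regard $\dd f$ as a rational section of
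$\cF_0$ and of $\cF$. Let $S_0$ and $S$ be its divisors of zeros and
poles. The induced sections of $\cF_0(-S_0)$ and $\cF(-S)$ have finite
zero schemes. If $z_0$ and $z$ are their lengths divided by $\deg\pi$,
then
\begin{equation}\label{eq:c2}
c_2(\cF_0)=z_0+S_0\cdot(c_1(\cF_0)-S_0),\qquad
c_2(\cF)=z+S\cdot(c_1(\cF)-S).
\end{equation}

Let $e$ be a local equation of $E_p$. The relations among
$\dd\xi,\dd\eta,\omega$ are generated by
\[
\frac\eta e\,\dd\xi+\frac\xi e\,\dd\eta
-\frac{(\xi\eta)^{1-\theta}}e\,\omega=0.
\]
The first two coefficients have no common zero, so $\omega$ vanishes
nowhere as a section of $\cF_0$. As a section of $\cF$, its zero scheme
has the invertible ideal $(\xi^\theta,\eta^\theta)=\cO_Y(-\theta E_p)$.
Thus neither finite zero scheme meets $\pi^{-1}(U)$, and on this set
\[
S_0=(1-\theta)C_i,\qquad S=S_0+\theta E_p.
\]
Since $\cF$ and $\cF_0$ agree elsewhere, we obtain $z=z_0$,
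$S=S_0+\sum_p\theta_pE_p$ and $S_0\cdot E_p=0$. Substituting into
\eqref{eq:c2} gives $c_2(\cF)=c_2(\cF_0)+\sum_p\theta_p^2$. With
\eqref{eq:c1change} this yields
\[
\delta(\cF)=\delta(\cF_0)+\sum_p(3\theta_p^2-1).
\]

Now apply \eqref{eq:delta0} and Lemma \ref{local}. A Morse point in
$\Sigma_i$ contributes $-2+(3\theta_i^2-1)=-3(1-\theta_i^2)$. A degenerate
point contributes at most $-3$, which is smaller.
\end{proof}

\section{The bound for two levels}\label{s:bound}

In this section we combine Proposition \ref{modified} with the following
result.

\begin{theorem}[Miyaoka {\cite[Remark 4.18]{Mi84}}]\label{miyaoka}
Let $Y$ be a smooth complex projective surface, $D$ a simple normal
crossing divisor on $Y$, and $\mathcal E\subset\Omega^1_Y(\log D)$ a
locally free subsheaf of rank two. If $c_1(\mathcal E)$ is
pseudoeffective, then $c_1(\mathcal E)^2\le3c_2(\mathcal E)$.
\end{theorem}

Miyaoka's statement is the stronger inequality
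$\delta(\mathcal E)\ge-\frac14\Gamma^2$, where $\Gamma$ is the negative
part in the Zariski decomposition of $c_1(\mathcal E)$.

\begin{proposition}\label{key}
Let $\theta_1,\theta_2\in(0,\frac12]$ be real numbers, and define
$\lambda,t$ by \eqref{eq:lambda}. Suppose that
\begin{equation}\label{eq:hyp}
t>\tfrac12,\qquad6\lambda(n_1+n_2)>(t+1)(2d+5t-3).
\end{equation}
Then
\begin{equation}\label{eq:key}
n_1(1-\theta_1^2)+n_2(1-\theta_2^2)
\le(d-1)^2-\frac{\bigl((1+\theta_1+\theta_2)d-4\bigr)^2}{12}.
\end{equation}
\end{proposition}

\begin{proof}
The conditions \eqref{eq:hyp} are open in $\theta_1,\theta_2$ and the
conclusion is closed, so we may take the $\theta_i$ rational. Put
$P=M+3\lambda C-(t+1)H$. By Lemma \ref{polar} we have $M^2\ge0$,
$M\cdot C\ge n_1+n_2$ and $0\le M\cdot H\le d-1$. Therefore
\begin{align*}
P^2&=M^2+6\lambda M\cdot C-2(t+1)(M\cdot H+3t)+(t+1)^2\\
&\ge6\lambda(n_1+n_2)-(t+1)(2d+5t-3)>0,
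\end{align*}
and $P\cdot H=M\cdot H+2t-1>0$. So $P$ is big. By \eqref{eq:c1} and
\eqref{eq:c1change}, the class $c_1(\cF)$ is numerically $P$ plus an
effective divisor, and is big as well.

Theorem \ref{miyaoka} gives $\delta(\cF)\ge0$. Since
$2(d-2-t)=(1+\theta_1+\theta_2)d-4$, the inequality \eqref{eq:key} follows
from Proposition \ref{modified}.
\end{proof}

\begin{theorem}\label{main}
A polynomial $f\in\CC[x,y]$ of degree $d$ has at most
\[
\frac{15+\sqrt{33}}{24}\,d(d-1)
\]
isolated critical points on any two levels.
\end{theorem}

\begin{proof}
By B\'ezout's theorem $n_1+n_2\le(d-1)^2$. Since $\frac67<\kappa$, this
settles the case $d\le7$. Suppose that $d\ge8$ and
$n_1+n_2>\kappa d(d-1)$. Take
\[
\theta_1=\theta_2=\theta=\frac{7-\sqrt{33}}4=0.3138\ldots,\qquad
\lambda=\frac12-\theta=0.1861\ldots.
\]
Then $t>1$ and $6\lambda(n_1+n_2)>0.96\,d(d-1)$, while
\[
(t+1)(2d+5t-3)=\lambda(2+5\lambda)d^2+(2+2\lambda)d-3
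<0.55\,d^2+2.38\,d-3.
\]
As $0.41\,d^2-3.34\,d+3>0$ for $d\ge8$, the conditions \eqref{eq:hyp}
hold. Hence \eqref{eq:key} gives
\[
12(1-\theta^2)(n_1+n_2)\le(11-4\theta-4\theta^2)d^2-16(1-\theta)d-4.
\]
Using $2\theta^2=7\theta-2$, we rewrite this as
\[
(24-42\theta)(n_1+n_2)\le(15-18\theta)d^2-(16-16\theta)d-4.
\]
The right side is less than $(15-18\theta)d(d-1)$, and
$(15-18\theta)/(24-42\theta)=\kappa$. This contradicts our assumption.
\end{proof}

Unequal weights restrict the way in which the critical points can be
divided between the two levels.

\begin{theorem}\label{harmonic}
Consider a sequence of polynomials of degrees $d\to\infty$, each with two
chosen levels, such that $n_i/d^2\to\nu_i$ for $i=1,2$. Put
$\nu_3=1-\nu_1-\nu_2$. If $\nu_1+\nu_2\ge\frac56$, then all three numbers
$\nu_i$ are positive, and
\[
\frac1{\nu_1}+\frac1{\nu_2}+\frac1{\nu_3}\le12.
\]
\end{theorem}

\begin{proof}
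Lemma \ref{polar} gives $\nu_1,\nu_2\le\frac12$, and hence
$\nu_1,\nu_2\ge\frac13$. By Theorem \ref{main} and the hypothesis,
$0<\nu_3\le\frac16$. So the numbers $\theta_i=\nu_3/\nu_i$, $i=1,2$, lie
in $(0,\frac12]$. They are not both $\frac12$, because one of
$\nu_1,\nu_2$ is at least $\frac5{12}$. Thus $0<\lambda<\frac12$.

Since $6(\nu_1+\nu_2)\ge5>2+5\lambda$, the conditions \eqref{eq:hyp} hold
for large $d$. Dividing \eqref{eq:key} by $d^2$ and passing to the limit,
we get
\[
(1+\theta_1+\theta_2)^2\le12(\nu_3+\nu_1\theta_1^2+\nu_2\theta_2^2)
=12\nu_3(1+\theta_1+\theta_2).
\]
It remains to divide by $\nu_3(1+\theta_1+\theta_2)$.
\end{proof}

\section{Line arrangements and surfaces with separated variables}
\label{s:applications}

We end with two consequences. An arrangement of $d$ lines in $\CC^2$ is
\emph{simple} if no two of the lines are parallel and no three are
concurrent.

\begin{corollary}\label{lines}
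Let $f$ be a polynomial of degree $d$ that defines a simple arrangement of
$d$ lines. Then the number of isolated critical points of $f$ on a nonzero
level is at most
\[
\Bigl(\frac{5+\sqrt5}{20}+o(1)\Bigr)d^2=(0.3618\ldots+o(1))\,d^2.
\]
\end{corollary}

\begin{proof}
Take $c_1=0$, so that $n_1=\binom d2$. Let $\nu_2\ge\frac13$ be a limit of
$n_2/d^2$ along a sequence of such polynomials with $d\to\infty$. Theorem
\ref{harmonic} with $\nu_1=\frac12$ gives
$\nu_2(\frac12-\nu_2)\ge\frac1{20}$, and so $\nu_2\le(5+\sqrt5)/20$.
\end{proof}

\begin{corollary}\label{surfaces}
A surface $f(x,y)+g(z)=0$ of degree $d$ has at most
$\frac\kappa2d^2(d-1)$ isolated singular points in $\CC^3$.
\end{corollary}

\begin{proof}
We may assume that $f$ and $g$ have degree at least two. Let $n(c)$ be the
number of isolated critical points of $f$ with value $c$, and let $m(c)$
be the number of critical points of $g$ with value $-c$. The surface has
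$\sum_cn(c)m(c)$ isolated singular points. We have $m(c)\le d/2$ and
$\sum_cm(c)\le d$. If $n_1\ge n_2$ are the two largest of the numbers
$n(c)$, then
\[
\sum_cn(c)m(c)\le n_2d+(n_1-n_2)\frac d2=\frac d2(n_1+n_2).
\]
Now apply Theorem \ref{main}.
\end{proof}

\begin{remark}
Together with the examples of \cite{Ch92}, Corollary \ref{surfaces} places
the asymptotic number of nodes for surfaces with separated variables
between $0.4166\,d^3$ and $0.4322\,d^3$. For the folding polynomial of
$A_2$, the sum in Theorem \ref{harmonic} is $2+3+6=11$. A sequence of
counterexamples to Chmutov's conjecture would have
$1-\kappa\le\nu_3<\frac16$, and we do not know whether one exists.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BLS}
S.~Breske, O.~Labs, and D.~van Straten, \emph{Real line arrangements and
surfaces with many real nodes}, Geometric modeling and algebraic geometry,
Springer, Berlin, 2008, pp.~47--54.

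\bibitem{Ch84}
S.~V. Chmutov, \emph{Spectrum and equivariant deformations of critical
points}, Uspekhi Mat. Nauk \textbf{39} (1984), no.~4, 113--114.

\bibitem{Ch92}
S.~V. Chmutov, \emph{Examples of projective surfaces with many
singularities}, J. Algebraic Geom. \textbf{1} (1992), no.~2, 191--196.

\bibitem{Ch95}
S.~V. Chmutov, \emph{Extremal distributions of critical points and
critical values}, Singularity theory (Trieste, 1991), World Scientific,
River Edge, NJ, 1995, pp.~192--205.

\bibitem{Hi}
F.~Hirzebruch, \emph{Singularities of algebraic surfaces and
characteristic numbers}, The Lefschetz centennial conference, Part I,
Contemp. Math., vol.~58, Amer. Math. Soc., Providence, RI, 1986,
pp.~141--155.

\bibitem{La}
A.~Langer, \emph{Logarithmic orbifold Euler numbers of surfaces with
applications}, Proc. London Math. Soc. (3) \textbf{86} (2003), no.~2,
358--396.

\bibitem{Laz}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer,
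Berlin, 2004.

\bibitem{Mi84}
Y.~Miyaoka, \emph{The maximal number of quotient singularities on surfaces
with given numerical invariants}, Math. Ann. \textbf{268} (1984), no.~2,
159--171.

\bibitem{Mi08}
Y.~Miyaoka, \emph{The orbibundle Miyaoka--Yau--Sakai inequality and an
effective Bogomolov--McQuillan theorem}, Publ. Res. Inst. Math. Sci.
\textbf{44} (2008), no.~2, 403--417.

\bibitem{Tan}
S.-L. Tan, \emph{The minimal number of singular fibers of a semistable
curve over $\PP^1$}, J. Algebraic Geom. \textbf{4} (1995), no.~3,
591--596.

\bibitem{Vo}
P.~Vojta, \emph{Diophantine inequalities and Arakelov theory}, appendix to
S.~Lang, Introduction to Arakelov theory, Springer, New York, 1988,
pp.~155--178.

\end{thebibliography}

\end{document}
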